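\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[english]{babel}

\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\F}{{\cal F}}

\title{Optimal Access Delay for a Random Multiple Access Channel with Long Feedback Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\small
We study a slotted collision channel with Poisson input of rate $\lambda$ in which feedback arrives $N$ slots late. In 1994 Hajek, Likhanov and Tsybakov found the least mean access delay, for large $N$ and moderate loads, up to a factor of three. We show that every protocol has mean delay at least $Nd(\lambda)$, for an explicit function $d$. As $N\to\infty$, the bound is attained for every $\lambda<1$ with multiplicity feedback, and up to a factor $1+O(\lambda)$ with ternary feedback. We also find the optimal exponent of the probability of missing a deadline $\theta N$ under multiplicity feedback. It is a step function of $\theta$, with jumps at $1/2, 2/3, 3/4,\ldots$
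\end{quotation}

\section{Introduction}

We study an infinite population of users who share one slotted channel and learn the outcome of each slot only $N$ slots later. A packet is delivered when it is the only one sent in a slot. Its access delay is the time from its arrival to the first such slot. We ask how small this delay can be made when $N$ is large.

For $N=1$, stable protocols with ternary feedback (empty slot, success, collision) go back to \cite{TM} and \cite{Cap}. Pippenger \cite{Pip} proved that every input rate below $1$ can be carried if the feedback gives the number of packets sent. Late feedback does not reduce throughput, since one may interleave $N$ copies of a protocol. It does affect the delay, because a user who waits to hear of a collision loses $N$ slots. The natural remedy is to send several copies of a packet without waiting, see \cite{Mas78} and \cite{CR}, but the copies cause further collisions. The trade-off matters on satellite links, where a round trip lasts many slots. Particular schemes for such links were recently compared in \cite{IU}.

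Hajek, Likhanov and Tsybakov \cite{HLT} considered the limits that apply to all protocols with ternary feedback. They bounded from below the probability that a packet is not delivered within $N/2$ slots, and deduced a lower bound on the mean access delay. They also gave an algorithm that comes within a factor of three of their bound, for moderate loads and $N\to\infty$. We know of no later work that narrows this gap.

In this paper we obtain a lower bound that cannot be improved as $N\to\infty$ unless the feedback is restricted. It holds for every $N$ and every kind of feedback. With multiplicity feedback it is attained at all loads, so the whole delay--throughput curve is determined. With ternary feedback it gives the least mean delay as
$$
(1+O(\lambda))\,e^{-(\ln 2)^2/\lambda}\,N ,
$$
so the factor of three is replaced by one that tends to $1$ in light traffic. At $\lambda=0.1$ our two bounds differ by less than $6\%$. We do not find the exact constant for ternary feedback at a fixed load.

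We also show that $N/2$ is a true threshold. For deadlines up to $N/2$, feedback is of no use in the limit. For longer deadlines it helps exponentially, although a user still hears nothing about its own transmissions before the deadline. The reason is that the user hears about older packets, and can work out which of its own copies they have destroyed.

Several of our tools are known. Random repetition and the constant $(\ln 2)^2$ are those of the Bloom filter \cite{Blo}. Lemma \ref{window} adapts an argument by positive correlation from group testing, see \cite{MT}, \cite{Ald19} and \cite{Ald20}. We claim no novelty for the exponent $(\ln 2)^2$ at deadlines up to $N/2$, which is the range studied in \cite{HLT}. Lemma \ref{weigh} is a version of the coin-weighing argument of \cite{ER} and \cite{Pip}. The new ingredients are a double count of the delay over all windows of $N$ slots, and the bound and the protocol for deadlines beyond $N/2$.

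Section 2 describes the model and states three theorems. They are proved in Sections 3, 4 and 5. Section 6 contains two conjectures on ternary feedback.

\section{The Model and the Classes of Protocols}

Slots are numbered $1,2,\ldots$ A packet is a pair $p=(t,u)$. Here $t$ is the first slot in which it may be sent, and we say that it is {\it born} in slot $t$. The mark $u\in[0,1]$ encodes its exact arrival time and all its private randomness. The packets form a Poisson process $\Pi$ whose intensity $\mu$ is $\lambda$ times the product of counting and Lebesgue measures, with $0<\lambda<1$.

Users may also share randomness that is independent of $\Pi$. Let $\F_r$ be generated by this common randomness and the packets born in slots $t\le r$. For $r\le 0$ it contains the common randomness only.

{\bf Definition 1.} A {\it protocol with feedback delay $N$} is a sequence of jointly measurable random sets $A_s\subset\{1,\ldots,s\}\times[0,1]$ such that $A_s$ is determined by $\F_{s-N}$. The packets that lie in $A_s$ are sent in slot $s$. The protocol uses
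\begin{itemize}
\item {\it multiplicity feedback} if $A_s$ is determined by the common randomness and the numbers $\Pi(A_r)$, $r\le s-N$;
\item {\it ternary feedback} if $A_s$ is determined by the common randomness and the numbers $\min(\Pi(A_r),2)$, $r\le s-N$.
\end{itemize}

In the general case the users learn everything about the input after $N$ slots. A lower bound for this class therefore holds for any feedback. Protocols may depend on $\lambda$ and $N$. Packets are not split or coded, and nothing is recovered from a collision.

{\bf Definition 2.} A packet $p=(t,u)$ is {\it delivered} in the first slot $s$ in which it is the only packet sent. Its {\it access delay} is $W(p)=s-t$, or $\infty$ if there is no such slot. The {\it mean delay} of a protocol and its {\it miss probability} for the deadline $\theta N$ are
$$
\overline W=\limsup_{T\to\infty}\frac{1}{\lambda T}\,\E\sum_{p\in\Pi:\,t\le T}W(p),
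\qquad
P_\theta=\limsup_{T\to\infty}\frac{1}{\lambda T}\,\E\sum_{p\in\Pi:\,t\le T}{\bf 1}\{W(p)\ge\theta N\}.
$$
We write $W_N^{\rm mult}$, $W_N^{\rm ter}$, $P_{\theta,N}^{\rm mult}$ and $P_{\theta,N}^{\rm ter}$ for their infima over the two restricted classes.

Suppose that there are $x$ slots per packet and that each packet sends $k$ copies at random. In a large system all $k$ copies collide with probability $(1-e^{-k/x})^k$. Let
$$
f(0)=1,\qquad f(x)=\min_{k=1,2,\ldots}(1-e^{-k/x})^k\quad (x>0),
$$
and let $\psi$ be the largest convex function on $[0,\infty)$ with $\psi\le f$. By Lemma \ref{psi} below, $\psi$ is a contraction with values in $[0,1]$. So the equation
\begin{equation}\label{fixed}
d=\psi(1/\lambda-d)
\end{equation}
has a unique solution $d=d(\lambda)$ in $[0,1]$.

Our main result identifies $d(\lambda)$ as the optimal delay, measured in units of $N$.

\begin{theorem}\label{th1}
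Let $0<\lambda<1$. For every $N\ge1$, every protocol with feedback delay $N$ satisfies $\overline W\ge Nd(\lambda)$. Moreover,
$$
\lim_{N\to\infty}W_N^{\rm mult}/N=d(\lambda).
$$
\end{theorem}

\begin{theorem}\label{th2}
Let $x,y>0$ and $D=\psi(x)/(1-\psi(y))$. If $x+yD<1/\lambda$, then
$$
d(\lambda)\le\liminf_{N\to\infty}W_N^{\rm ter}/N\le\limsup_{N\to\infty}W_N^{\rm ter}/N\le D .
$$
As $\lambda\to0$, both limits and $d(\lambda)$ are equal to $(1+O(\lambda))e^{-(\ln2)^2/\lambda}$.
\end{theorem}

\begin{rem}
The choice $x=y=1$ is admissible for all $\lambda<e^{-1}$. For $\lambda=0.1$, take $x=9.93$ and $y=8$. Then Theorem \ref{th2} and the bounds $e^{-(\ln 2)^2x}\le\psi(x)\le f(x)$ place both limits between $0.00819$ and $0.00867$. For $\lambda\ge e/(2e-1)$, equation \eqref{fixed} gives $d(\lambda)=(e-1/\lambda)/(e-1)$.
\end{rem}

To state the result on deadlines, let
$$
\varphi(G)=-e^{G}\ln(1-e^{-G})=\sum_{j\ge1}\frac{e^{-(j-1)G}}{j},\qquad G>0,
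$$
and, for $m=1,2,\ldots$,
\begin{equation}\label{kappa}
\kappa_m=\sup_{0=G_0\le G_1\le\cdots\le G_m}\ e^{-G_m}\sum_{i=1}^m(G_i-G_{i-1})\varphi(G_i),
\end{equation}
where a term with $G_i=0$ is zero.

\begin{theorem}\label{th3}
Let $0<\theta<1$ and $m=\lceil\theta/(1-\theta)\rceil$.
\begin{itemize}
\item[(a)] If $\theta\le1/2$, then $P_\theta\ge\psi(1/\lambda)$ for every $N$ and every protocol. As $N\to\infty$, this value is attained without any feedback.
\item[(b)] For every $N$ and every protocol, $P_\theta\ge e^{-\kappa_m/\lambda}$. Moreover,
$$
\lim_{\lambda\to0}\ \lambda\ln\Big(\limsup_{N\to\infty}P^{\rm mult}_{\theta,N}\Big)=-\kappa_m .
$$
\item[(c)] If $\theta>1/2$, then $\limsup_{N\to\infty}P^{\rm ter}_{\theta,N}\le e^{-0.49/\lambda}$ for all sufficiently small $\lambda$.
\end{itemize}
\end{theorem}

\begin{rem}
We have $\kappa_1=\max_{0<z<1}\ln z\,\ln(1-z)=(\ln2)^2=0.4804\ldots$ So (c) shows that the exponent jumps at $\theta=1/2$ with ternary feedback too. The choice $G_1=0.2$, $G_2=0.7$ gives $\kappa_2>0.55$.

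Since $\varphi$ is decreasing, the sum in \eqref{kappa} is a lower Riemann sum. Also,
$$
e^{-G}\int_0^G\varphi(v)\,dv=-z\ln z-(1-z)\ln(1-z),\qquad z=e^{-G}.
$$
This tends to zero as $G\to0$ or $G\to\infty$, so the supremum in \eqref{kappa} is attained. Refining a partition strictly increases the sum. Hence $\kappa_m$ increases strictly to $\ln2$.
\end{rem}

\section{Proof of Theorem 1}

We begin with the properties of $f$ and $\psi$.

\begin{lemma}\label{psi}
\begin{itemize}
\item[(i)] For $k\ge0$ and $G_1,\ldots,G_k>0$, we have $\prod_i(1-e^{-G_i})\ge f(\sum_i1/G_i)$.
\item[(ii)] The function $\psi$ is non-increasing, has Lipschitz constant $1/e$, and equals $1-x/e$ on $[0,1]$. Each point $(x,\psi(x))$ is a convex combination of two points of the graph of $f$.
\item[(iii)] We have $\psi(x)\ge e^{-\kappa_1x}$ for all $x$, and $\psi(x)\le(1+O(1/x))e^{-\kappa_1x}$ as $x\to\infty$.
\end{itemize}
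\end{lemma}

{\sc Proof.} (i) Let $\gamma(c)=-\ln(1-e^{-1/c})$ and $\gamma(0)=0$. The continuous function $\sum_i\gamma(c_i)$ has a maximum on the simplex $c_i\ge0$, $\sum_ic_i=x$. It suffices to show that the positive coordinates of a maximiser are equal.

Put $G=1/c$ and $a(G)=G/(1-e^{-G})-2$. Differentiation gives
$$
\gamma'(c)=\frac{G^2}{e^G-1},\qquad \frac{d\ln\gamma'(c)}{d\ln G}=-a(G),\qquad \gamma''(c)=\gamma'(c)\,G\,a(G).
$$
The function $a(G)=G/2+(G/2)\coth(G/2)-2$ is convex and strictly increasing, and hence so is $v\mapsto a(e^v)$.

Suppose that a maximiser has coordinates $1/G$ and $1/H$ with $G<H$. Then $\gamma'(1/G)=\gamma'(1/H)$, that is, $\int_{\ln G}^{\ln H}a(e^v)\,dv=0$. Monotonicity gives $a(H)>0$, and convexity gives $a(G)+a(H)\ge0$. Therefore $Ga(G)+Ha(H)>0$, and so $\gamma''(1/G)+\gamma''(1/H)>0$. A small transfer between the two coordinates then increases the sum, which is a contradiction.

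(ii) We have $(1-e^{-k/x})^k\ge1-ke^{-k/x}\ge1-x/e$, and $f(x)=1-x/e$ at $x=0$ and $x=1$. So $\psi(x)=1-x/e$ on $[0,1]$. As $\psi$ is convex and bounded, all its slopes lie in $[-1/e,0]$.

The value $\psi(x)$ is the infimum of the heights at $x$ of the chords of $f$ with endpoints $x'\le x\le x''$. The function $f$ is continuous and non-increasing. If $x''\to\infty$, the lower limit of these heights is at least $f(x)$. So the infimum is attained.

(iii) With $G=k/x$ we have $(1-e^{-G})^k=\exp(xG\ln(1-e^{-G}))$. The smooth function $-G\ln(1-e^{-G})$ has its maximum $\kappa_1$ at $G=\ln2$. This gives the lower bound, since $e^{-\kappa_1x}$ is convex. For the upper bound, let $k$ be the integer nearest to $x\ln2$. Then $-G\ln(1-e^{-G})=\kappa_1-O(x^{-2})$. \qed

\begin{lemma}\label{window}
Let $\Pi'$ be a Poisson process with intensity $\nu$ of total mass $\Lambda\in(0,\infty)$, and let $A_1,\ldots,A_K$ be fixed measurable sets. The expected number of points of $\Pi'$ that are not the only point of any $A_s$ is at least $\Lambda\psi(K/\Lambda)$.
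\end{lemma}

{\sc Proof.} Since $\psi$ is non-increasing, we may assume that $G_s:=\nu(A_s)>0$ for all $s$. By the Mecke formula (see \cite{LP}), the expectation equals
$$
\int\PP\big(\Pi'(A_s)\ge1\ \mbox{for all $s$ with}\ p\in A_s\big)\,\nu(dp).
$$
The events $\{\Pi'(A_s)\ge1\}$ are increasing. Increasing events of a Poisson process are positively correlated (the Harris--FKG inequality, see \cite{LP}). So the integrand is at least
$$
\prod_{s:\,p\in A_s}(1-e^{-G_s})\ge\psi\Big(\sum_{s:\,p\in A_s}1/G_s\Big),
$$
by Lemma \ref{psi}(i). The last sum has $\nu$-integral $K$, and Jensen's inequality finishes the proof. \qed

We now prove the theorem in three steps.

{\bf Step 1.} We prove the lower bound. Assume that $\overline W<\infty$.

For $r\ge0$, call the slots $r+1,\ldots,r+N$ {\it window $r$}. All sets $A_s$ in this window are determined by $\F_r$. Call a slot of the window {\it $r$-free} if no packet born in a slot $t\le r$ is sent in it. The set of $r$-free slots is also determined by $\F_r$. Let $K_r$ be its size.

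Let $U_r$ be the number of packets born in window $r$ and not delivered by its end. Within the window, these packets can be delivered only in $r$-free slots. The packets born in the window are independent of $\F_r$, so Lemma \ref{window} gives
\begin{equation}\label{one}
\E(U_r\mid\F_r)\ge\lambda N\,\psi\Big(\frac{K_r}{\lambda N}\Big).
\end{equation}

The delay enters both sides of \eqref{one}. Consider a packet born in slot $t$ and delivered in slot $s=t+W$.
\begin{itemize}
\item It is counted in $U_r$ only if $t-N\le r<\min(t,s-N)$. There are $\min(W,N)$ such integers $r$.
\item If $\max(t,s-N)\le r<s$, then slot $s$ lies in window $r$ and is not $r$-free. Again there are $\min(W,N)$ such integers $r$.
\end{itemize}
Let $S_T$ be the sum of $\min(W,N)$ over the packets born by slot $T$. Let $Q_T$ be the number of these packets that are undelivered at the end of slot $T$. Different packets are delivered in different slots, so
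$$
\sum_{r=0}^{T-1}U_r\le S_{T+N},\qquad \sum_{r=0}^{T-1}(N-K_r)\ge S_T-NQ_T .
$$
Average \eqref{one} over $r<T$. Since $\psi$ is convex and non-increasing,
\begin{equation}\label{two}
\frac{\E S_{T+N}}{\lambda NT}\ge\psi\Big(\frac1\lambda-\frac{\E S_T}{\lambda NT}+\frac{\E Q_T}{\lambda T}\Big).
\end{equation}

The sum $Q_1+\cdots+Q_T$ is at most the total delay of the packets born by slot $T$, whose expectation is $O(T)$. So there is a sequence $T\to\infty$ along which $\E Q_T$ is bounded and $\E S_T/(\lambda NT)$ tends to some $w\in[0,1]$. Also $0\le\E S_{T+N}-\E S_T\le\lambda N^2$. Hence \eqref{two} yields $w\ge\psi(1/\lambda-w)$. The function $w-\psi(1/\lambda-w)$ is strictly increasing, so $w\ge d(\lambda)$. Thus $\overline W\ge Nw\ge Nd(\lambda)$.

{\bf Step 2.} We prepare three components for our protocols. From now on $N\to\infty$ with all other parameters fixed, and $o_P(1)$ denotes a term that tends to zero in probability.

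Divide time into {\it frames} of $L=\lfloor\sqrt N\rfloor$ slots, and let $R=\lceil N/L\rceil+1$. The feedback from any frame is available $R$ frames later, and $RL=N+o(N)$. The packets born in frame $c$ form {\it cohort $c$}. Its size is Poisson with mean $\lambda L$.

\begin{lemma}\label{round}
Let $a,x>0$. There are a constant $k$ and, for all large $L$, a distribution on sets of at most $k$ out of $\lfloor axL\rfloor$ slots, with the following property. Let at most $(a+o_P(1))L$ participants draw sets independently from it. Then at most $(a\psi(x)+o_P(1))L$ of them have no slot to themselves.
\end{lemma}

{\sc Proof.} By Lemma \ref{psi}(ii), write $(x,\psi(x))=\sum_{i=1}^2\alpha_i(x_i,f(x_i))$. A participant joins group $i$ with probability $\alpha_i$. If $x_i=0$, it takes the empty set. Otherwise let $k_i$ attain the minimum in $f(x_i)$. Give group $i$ its own $k_i$ disjoint blocks of $\lfloor\alpha_iax_iL/k_i\rfloor$ slots, and let each member pick one slot uniformly in each block.

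With $\lfloor(1+\delta)aL\rfloor$ participants, a member of this group fails with probability tending to $(1-e^{-(1+\delta)k_i/x_i})^{k_i}$. Let $k=\max_i k_i$. Changing one participant's set changes the number of failures by at most $2k+1$. So this number has variance $O(L)$, by the Efron--Stein inequality. It can only grow when participants are added. Now let $\delta\downarrow0$. \qed

\begin{lemma}\label{weigh}
Fix an integer $M\ge1$. Let ${\cal V}$ be the set of vectors of $ML$ non-negative integers with sum at most $2L$. There are $h=O(L/\ln L)$ sets of coordinates such that any two vectors in ${\cal V}$ with the same sums over these sets differ in fewer than $\sqrt L$ coordinates.
\end{lemma}

{\sc Proof.} The Littlewood--Offord bound of Erd\H{o}s \cite{Erd} says that a uniformly random subset of $j$ non-zero real numbers has sum zero with probability at most $2^{-j}\binom{j}{\lfloor j/2\rfloor}\le j^{-1/2}$. So two vectors that differ in at least $\sqrt L$ coordinates have the same sums over $h$ independent random sets with probability at most $L^{-h/4}$. There are at most $4^{(M+2)L}$ pairs of vectors. Hence any $h>8(M+2)L/\log_2L$ will do. \qed

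A {\it $J$-round scheme} treats all cohorts in the same way, independently and in disjoint sets of slots. Round $j\le J$ of cohort $c$ takes place in frame $c+1+(j-1)R$, so it may use the feedback from the earlier rounds. The next lemma deals with the packets that such a scheme leaves behind.

\begin{lemma}\label{clean}
For each $\eta>0$ there is a constant $C_\eta$ with the following property. Suppose that a $J$-round scheme leaves $\lfloor\eta L\rfloor$ fixed positions in every frame unused. Suppose also that the expected number of packets of a cohort undelivered after round $j$ is at most $(q_j+o(1))\lambda L$, and that $q_J\le1/C_\eta$. Then, using only ternary feedback in the unused slots, the scheme can be extended to a protocol with
$$
\limsup_{N\to\infty}\overline W/N\le q_1+\cdots+q_J+C_\eta q_J .
$$
\end{lemma}

{\sc Proof.} We use the binary tree algorithm of \cite{TM} and \cite{Cap}. With immediate ternary feedback, it delivers a batch of $B\ge0$ packets in $\sigma$ slots, and its end can be recognised from the feedback. It satisfies
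$$
\E(\sigma\mid B)\le1+CB,\qquad \E(\sigma^2\mid B)\le C(1+B^2)
$$
for an absolute constant $C$, see \cite{Mas81}.

Take two disjoint sets of $V=\lfloor\eta L/2\rfloor$ unused positions. A {\it lane} consists of one such position in all frames of one residue class modulo $R$. Each lane is a channel with immediate feedback.

Let $Y$ packets of cohort $c$ be left after round $J$. They know this by frame $c'=c+1+JR$. Each of them picks uniformly one of $V$ lanes through that frame, from the first set of positions if $\lfloor c'/R\rfloor$ is even and from the second set otherwise. Thus a lane receives a batch in every second slot, and its batch sizes are i.i.d. It serves the batches in order by the tree algorithm.

Given $Y$, a batch size $B$ is binomial with parameters $Y$ and $1/V$. Since $Y$ is at most the cohort size, $\E Y^2\le2L\,\E Y+o(1)$. Therefore
$$
\E B\le\E B^2\le\frac{\E Y}{V}+\frac{\E Y^2}{V^2}\le\Big(\frac2\eta+\frac8{\eta^2}\Big)q_J+o(1).
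$$
If $C_\eta$ is large enough, then $\E B^2\le1$ and $\E\sigma\le3/2$ for large $N$. The lane is an initially empty single-server queue with interarrival time $2$. By Kingman's inequality \cite{Kin}, the mean waiting time of any batch is at most ${\rm Var}\,\sigma/(2(2-\E\sigma))\le2C$ slots of the lane. This waiting time is independent of the batch's own size.

So the packets of a cohort spend in their lanes an expected total of at most
$$
V\big(2C\,\E B+\E B+C\,\E B^2\big)\le(3C+1)V\,\E B^2
$$
lane slots. Here $V\,\E B^2\le(1+2L/V)\E Y+o(1)$. After enlarging $C_\eta$, the total is at most $(C_\eta q_J+o(1))\lambda L$. Finally, the delay of a packet is at most $2L$, plus $RL$ for each round after which it is undelivered, plus $RL$ for each lane slot. \qed

{\bf Step 3.} We construct the protocol with multiplicity feedback. Fix $0<x<1/\lambda-d(\lambda)$. The function $x+\psi(x)$ is strictly increasing, so \eqref{fixed} shows that
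$$
3\eta:=1-\lambda(x+\psi(x))>0 .
$$
Fix a large integer $M$. Each packet picks a {\it label} uniformly from $\{1,\ldots,ML\}$. Let $v_\ell$ be the number of packets of the cohort with label $\ell$, and call $\ell$ {\it occupied} if $v_\ell\ge1$. A packet shares its label with probability at most $\lambda/M$. Using the common randomness, give each label an independent set of slots from Lemma \ref{round} with $a=\lambda$.

Let $\Phi(v)$ be the set of occupied labels each of whose slots also belongs to another occupied label. By Lemma \ref{round}, $|\Phi(v)|\le(\lambda\psi(x)+o_P(1))L$. Changing one coordinate of $v$ changes $\Phi(v)$ by at most $k+1$ labels.

In round 1 every packet is sent in the slots of its label. The round has $h=o(L)$ further slots, one for each set in Lemma \ref{weigh}. A packet is sent in such a slot if its label lies in the set. From the multiplicities in these slots, all users compute the same consistent vector $\widehat v\in{\cal V}$, taking $\widehat v=0$ if there is none. With probability tending to one, $v\in{\cal V}$. In that case $\Phi(\widehat v)$ and $\Phi(v)$ differ by at most $(k+1)\sqrt L$ labels.

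Round 2 has $\lfloor(\lambda\psi(x)+\eta)L\rfloor$ slots. They are assigned in order to the labels in $\Phi(\widehat v)$, one slot each, and the packets with these labels are sent there. With probability tending to one there are enough slots. For large $N$, the two rounds leave at least $\eta L$ slots of every frame unused.

A packet with an unshared label is delivered in round 1 if its label is not in $\Phi(v)$. It is delivered by round 2 if its label has a slot there. The cohort sizes divided by $L$ are uniformly integrable. So, for large $M$, Lemma \ref{clean} applies with $q_1=\psi(x)+\lambda/M$ and $q_2=\lambda/M$. It gives
$$
\limsup_{N\to\infty}W_N^{\rm mult}/N\le\psi(x)+(2+C_\eta)\lambda/M .
$$
Let $M\to\infty$, and then let $x\uparrow1/\lambda-d(\lambda)$. The right-hand side tends to $d(\lambda)$, and Theorem \ref{th1} is proved.

\section{Proof of Theorem 2}

The lower bound is part of Theorem \ref{th1}. For the upper bound, put
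$$
q_j=\psi(x)\psi(y)^{j-1},\qquad \eta=1-\lambda(x+yD)>0,
$$
so that $\sum_{j\ge1}q_j=D$. Fix $J$. In round 1 the packets choose their slots as in Lemma \ref{round}, with parameters $\lambda$ and $x$. In round $j\ge2$ the undelivered packets do the same with parameters $\lambda q_{j-1}$ and $y$. Ternary feedback tells each user whether its packet has been delivered.

The rounds occupy at most $\lambda(x+yD)L=(1-\eta)L$ slots of each frame. By Lemma \ref{round} and induction, at most $(\lambda q_j+o_P(1))L$ packets of a cohort remain after round $j$. Uniform integrability gives the corresponding bound in expectation. For large $J$, Lemma \ref{clean} yields
$$
\limsup_{N\to\infty}W_N^{\rm ter}/N\le D+C_\eta q_J ,
$$
and we let $J\to\infty$.

Now take $x=1/\lambda-\lambda$ and $y=1/\lambda$. By Lemma \ref{psi}(iii), $D=(1+O(\lambda))e^{-\kappa_1/\lambda}$. For small $\lambda$ we have $yD<\lambda$, so this choice is admissible. On the other hand, $d(\lambda)\ge\psi(1/\lambda)\ge e^{-\kappa_1/\lambda}$. Theorem \ref{th2} follows.

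\section{Proof of Theorem 3}

{\bf Step 1.} We prove the lower bounds. Let $b=\lceil\theta N\rceil$ and $\Delta=N-b+1$. Then $\Delta>(1-\theta)N$, and so
\begin{equation}\label{classes}
b-1<\theta N\le m(1-\theta)N<m\Delta .
\end{equation}
The {\it age} of $p=(t,u)$ in slot $s$ is $s-t$. A packet meets its deadline if it is delivered at an age less than $b$. For $0\le j\le N$, let $H_s(j)$ be the $\mu$-measure of the points of $A_s$ whose age in slot $s$ is less than $j$. It is determined by $\F_{s-N}$.

For a point $p=(t,u)$, let $S(p)$ be the set of slots $s\in[t,t+b-1]$ such that $p\in A_s$ and no packet born by slot $t-\Delta$ lies in $A_s$. The sets $A_t,\ldots,A_{t+b-1}$, and hence $S(p)$, are determined by $\F_{t-\Delta}$. Condition on $\F_{t-\Delta}$ and apply the Mecke formula and the Harris--FKG inequality, as in Lemma \ref{window}. The expected number of packets born by slot $T$ that miss the deadline is then at least
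\begin{equation}\label{miss}
\int_{t\le T}\E\,e^{-\Gamma(p)}\,\mu(dp),\qquad\mbox{where}\quad
\Gamma(p)=-\sum_{s\in S(p)}\ln\big(1-e^{-H_s(s-t+\Delta)}\big).
\end{equation}

Suppose that $\theta\le1/2$. Then $m=1$, and $\Delta\ge b$ by \eqref{classes}. Lemma \ref{psi} gives
$$
e^{-\Gamma(p)}\ge\psi\Big(\sum_{s\in S(p)}1/H_s(b)\Big)
$$
for almost all $p$. Each slot contributes at most $1$ to the $\mu$-integral of the last sum, and only slots $s\le T+N$ contribute. By Jensen's inequality, \eqref{miss} is at least $\lambda T\psi((T+N)/(\lambda T))$. This is the lower bound in (a). It is attained by one round as in Lemma \ref{round}, with $a=\lambda$ and $x=1/\lambda$. This proves (a), and by Lemma \ref{psi}(iii) it also proves (b) for $m=1$.

For general $m$, we bound the contribution of one slot $s$ to $\int\E\,\Gamma(p)\,\mu(dp)$. Condition on $\F_{s-N}$, and take $p\in A_s$ of age $j<b$. For $s\in S(p)$ it is necessary that $A_s$ contain no packet with age in $[j+\Delta,N)$. This has conditional probability $\exp(H_s(j+\Delta)-H_s(N))$. So the term of slot $s$ in $\Gamma(p)$ has conditional expectation at most
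$$
e^{-H_s(N)}\varphi\big(H_s(j+\Delta)\big).
$$
Put $G_i=H_s(\min(i\Delta,N))$. By \eqref{classes}, $j\in[(i-1)\Delta,i\Delta)$ for some $i\le m$. Then $H_s(j+\Delta)\ge G_i$ and $H_s(N)\ge G_m$, so the last expression is at most $e^{-G_m}\varphi(G_i)$. The points $p$ that correspond to this $i$ have measure at most $G_i-G_{i-1}$.

Thus each slot contributes at most $\kappa_m$. By Jensen's inequality, \eqref{miss} is at least $\lambda T\exp(-\kappa_m(T+N)/(\lambda T))$. This is the lower bound in (b).

{\bf Step 2.} We describe the protocol. In the rest of the proof, $m\ge2$ is any integer with $\theta>(m-1)/m$. Fix $0=G_0<G_1<\cdots<G_m$ and $\varepsilon\in(0,1)$. Let
$$
g_i=G_i-G_{i-1},\qquad w_i=-\ln(1-e^{-G_i}),\qquad \beta_i=e^{G_i-G_m},
$$
$$
\tau=(1-\varepsilon)\sum_{i=1}^mg_i\beta_iw_i,\qquad M=\lceil e^{\tau/\lambda}\rceil .
$$
Note that $\tau/(1-\varepsilon)$ is the expression maximised in \eqref{kappa}.

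Choose $\delta$ with $1/m<\delta<\theta/(m-1)$, and let $R'=\lceil\delta N/L\rceil$. Cohort $c$ transmits in $m$ {\it stages}, with stage $i$ in frame $c+1+(i-1)R'$. For large $N$, all stages end before the deadline, and $mR'\ge R$.

Different residue classes modulo $R'$ do not interact. We consider one of them and renumber its cohorts and frames. Then cohort $j$ has its stage $i$ in frame $j+i-1$, and the feedback from frame $j$ is available in frame $j+m$. In its last stage, cohort $j$ therefore knows the feedback from the first stages of all older cohorts.

Packets pick labels from $\{1,\ldots,ML\}$ as before. With multiplicity feedback, $h=o(L)$ slots of frame $j$ are used to weigh cohort $j$ as in Lemma \ref{weigh}. With ternary feedback we put $h=0$. The other $L'=L-h$ slots are {\it data slots}, and they are shared by all cohorts present.

For each cohort, label and stage, the common randomness provides an independent sequence of i.i.d.\ uniform data slots, called {\it choices}. In stage $i<m$ a packet is sent in the first $k_i=\lfloor(1-\varepsilon)g_i/\lambda\rfloor$ choices of its label. In stage $m$ it is sent in the first $k_m(\ell)$ choices of its label $\ell$. The number $k_m(\ell)$ is defined recursively in $j$, as follows.

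From the feedback of frame $j$, the users compute a list of {\it announced} labels of cohort $j$. The rule is given in Step 4. For $i<m$, let $D_{j,i}$ be a set of exactly $\lceil(1-\beta_i)L'\rceil$ data slots of frame $j+i-1$. It is selected by a fixed rule so that, whenever possible, it contains all slots used in that frame by announced labels of cohorts older than $j$. Let $D_{j,m}$ be empty. For a label $\ell$ of cohort $j$, let $X_i$ be the number of its $k_i$ choices in stage $i$ that lie outside $D_{j,i}$. Put
\begin{equation}\label{last}
k_m(\ell)=\Big\lceil\frac1{w_m}\Big(\frac\tau\lambda-\sum_{i<m}w_iX_i\Big)^+\Big\rceil .
\end{equation}
This number depends only on the common randomness and the feedback from frames before $j$, so it is known in time. In words, a user writes off the copies that have met older packets and makes up for them in the last stage.

{\bf Step 3.} We bound the miss probability. Call a random quantity $\xi$ {\it negligible} if there is a function $\rho(\lambda)$, tending to $0$ with $\lambda$, such that $\PP(|\xi|>\rho(\lambda))\to0$ as $N\to\infty$ for each small $\lambda$. All estimates below are uniform in $j$, apart from the first $2m$ cohorts, which do not affect $P_\theta$.

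The sets $D_{j,i}$ depend only on the packets and choices of older cohorts, and their sizes are fixed. Given these sets, the variables $X_i$ are independent over stages and labels. They are binomial with parameters $k_i$ and $\beta_i+o(1)$. If $N\to\infty$ and then $\lambda\to0$, the bounded variables $\lambda X_i$ tend in probability to $(1-\varepsilon)g_i\beta_i$. By \eqref{last} and the definition of $\tau$, it follows that $\lambda\E k_m(\ell)\to(1-\varepsilon)g_m$.

Labels are occupied independently, with probability $1-e^{-\lambda/M}$. So the law of large numbers gives, for each $i\le m$,
\begin{equation}\label{load}
\frac1L\,\#\{\mbox{choices used in stage $i$ by occupied labels}\}=(1-\varepsilon)g_i+\mbox{negligible}.
\end{equation}
This holds for any announcement rule. Given how many choices each occupied label uses in a frame, the choices in that frame are independent and uniform. Recall that $aL$ independent uniform choices miss a fraction $e^{-a}+o_P(1)$ of any prescribed set of slots whose size is of order $L$.

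Call a label {\it wrong} if it is announced but not occupied, or occupied but not announced. Assume for now that, in each cohort,
\begin{equation}\label{wrong}
\#\{\mbox{wrong labels}\}/(\lambda L)\quad\mbox{is negligible}.
\end{equation}
A label uses $O(1/\lambda)$ choices, so wrong labels account for a negligible fraction of the slots of a frame. Fix a small $\lambda$. With probability tending to one, the following two statements hold.
\begin{itemize}
\item For $i<m$, the set $D_{j,i}$ contains all slots of announced older labels. Indeed, by \eqref{load} and \eqref{wrong} these slots make up a fraction $1-e^{-(1-\varepsilon)(G_m-G_i)}$ of the frame, up to a negligible term. This is less than $1-\beta_i$.
\item For $i\le m$, at least a fraction $e^{-G_i}$ of the data slots of frame $j+i-1$ outside $D_{j,i}$ are empty. Indeed, the choices of cohorts $j,\ldots,j+i-1$ in this frame are independent of $D_{j,i}$. They miss a fraction $e^{-(1-\varepsilon)G_i}$ of these slots, up to a negligible term. Older cohorts use these slots only through wrong labels.
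\end{itemize}

By the Mecke formula, it suffices to consider one extra packet added to cohort $j$. It does not change what the other packets do in frames $j,\ldots,j+m-1$. With probability at least $1-\lambda/M$ its label is otherwise unoccupied. In that case its choices are independent of the sets $D_{j,i}$ and of all other transmissions in these frames.

Condition on those sets and transmissions, and suppose that the two statements above hold. Condition also on which choices of the extra packet fall in the sets $D_{j,i}$. This fixes $X_1,\ldots,X_{m-1}$ and $k_m(\ell)$. Its remaining choices are independent, and each one in stage $i$ meets another packet with probability at most $1-e^{-G_i}=e^{-w_i}$. By \eqref{last}, they all fail with probability at most
$$
\exp\Big(-\sum_{i<m}w_iX_i-w_mk_m(\ell)\Big)\le e^{-\tau/\lambda}.
$$
Hence, for all small $\lambda$,
\begin{equation}\label{final}
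\limsup_{N\to\infty}P_\theta\le e^{-\tau/\lambda}+\lambda/M\le2e^{-\tau/\lambda}.
\end{equation}

{\bf Step 4.} It remains to give announcement rules that satisfy \eqref{wrong}.

With multiplicity feedback, announce the labels with $\widehat v_\ell\ge1$, where $\widehat v$ is computed as in Section 3. With probability tending to one, fewer than $\sqrt L$ labels are wrong. So \eqref{final} holds. We may take $m=\lceil\theta/(1-\theta)\rceil$ and $\tau$ arbitrarily close to $\kappa_m$. This proves (b).

With ternary feedback, take $m=2$, $G_1=0.65$, $G_2=0.7$ and $\varepsilon=0.001$. Then $0.4902<\tau<0.4904$. Announce a label if none of its $k_1$ choices in stage 1 was an empty slot and at least half of them were collisions.

Put $G=(1-\varepsilon)G_2=0.6993$. Shared labels and repeated choices affect a negligible fraction of the slots. So, by \eqref{load}, the fractions of successes and of collisions in a frame are, up to negligible terms,
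$$
\pi_1=Ge^{-G}=0.3475\ldots\qquad\mbox{and}\qquad\pi_2=1-(1+G)e^{-G}=0.1555\ldots
$$

The choices of an occupied label are never empty slots. The other labels cover a fraction $1-e^{-G}>0.503$ of the frame, up to a negligible term. Since $k_1\to\infty$ as $\lambda\to0$, the probability that fewer than half of the label's choices are covered tends to zero. Changing one choice changes the number of such labels by at most $3$. Given the numbers of choices, its variance is therefore $O(L)$. So the occupied labels that are not announced satisfy \eqref{wrong}.

The choices of the unoccupied labels are independent of each other and of the feedback from this frame. If the two fractions are $\pi_1'\ge\pi_2'$, each such label is announced with probability
$$
\sum_{i\ge k_1/2}\binom{k_1}{i}(\pi_2')^i(\pi_1')^{k_1-i}\le\Big(2\sqrt{\pi_1'\pi_2'}\Big)^{k_1}.
$$
We have $2\sqrt{\pi_1\pi_2}<0.466$ and $0.466^{k_1}=O(e^{-0.495/\lambda})$. So, for small $\lambda$ and with probability tending to one, the number of announced unoccupied labels is $O(MLe^{-0.495/\lambda})$. As $\tau<0.495$, these labels satisfy \eqref{wrong} too. Now \eqref{final} gives (c), and Theorem \ref{th3} is proved.

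\section{Conjectures}

Two questions on ternary feedback are left open.

The protocol of Theorem \ref{th1} spends asymptotically one slot on each packet that fails in round 1. We do not expect ternary feedback to identify these packets well enough for that.

{\bf Conjecture 1.} For every $\lambda\in(0,1)$, $\liminf_{N\to\infty}W_N^{\rm ter}/N>d(\lambda)$.

By Theorem \ref{th2}, the ratio of the two sides tends to $1$ as $\lambda\to0$.

In the protocol of Theorem \ref{th3}, a label has to be recognised from the first stage alone. When $m$ is large, this stage carries only a small part of the traffic.

{\bf Conjecture 2.} There is $\kappa<\ln2$ such that, for every $\theta<1$ and all sufficiently small $\lambda$, $\liminf_{N\to\infty}P^{\rm ter}_{\theta,N}\ge e^{-\kappa/\lambda}$.

\begin{thebibliography}{99}

\bibitem{Ald19} M. Aldridge, Individual testing is optimal for nonadaptive group testing in the linear regime, {\it IEEE Trans. Inform. Theory} {\bf 65} (2019), 2058--2061.

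\bibitem{Ald20} M. Aldridge, Conservative two-stage group testing in the linear regime, arXiv:2005.06617.

\bibitem{Blo} B. H. Bloom, Space/time trade-offs in hash coding with allowable errors, {\it Comm. ACM} {\bf 13} (1970), 422--426.

\bibitem{Cap} J. I. Capetanakis, Tree algorithms for packet broadcast channels, {\it IEEE Trans. Inform. Theory} {\bf 25} (1979), 505--515.

\bibitem{CR} G. L. Choudhury and S. S. Rappaport, Diversity ALOHA -- a random access scheme for satellite communications, {\it IEEE Trans. Commun.} {\bf 31} (1983), 450--457.

\bibitem{Erd} P. Erd\H{o}s, On a lemma of Littlewood and Offord, {\it Bull. Amer. Math. Soc.} {\bf 51} (1945), 898--902.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, On two problems of information theory, {\it Publ. Math. Inst. Hungar. Acad. Sci.} {\bf 8} (1963), 229--243.

\bibitem{HLT} B. Hajek, N. B. Likhanov and B. S. Tsybakov, On the delay in a multiple-access system with large propagation delay, {\it IEEE Trans. Inform. Theory} {\bf 40} (1994), 1158--1166.

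\bibitem{IU} Y. \.{I}nce and E. Uysal, Random access with delayed feedback: stability, delay, and age of information, arXiv:2611.38129.

\bibitem{Kin} J. F. C. Kingman, Some inequalities for the queue GI/G/1, {\it Biometrika} {\bf 49} (1962), 315--324.

\bibitem{LP} G. Last and M. Penrose, {\it Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{Mas78} J. L. Massey, The use of redundant packets in slotted-ALOHA-type random-access systems, report, Electronic Systems Laboratory, MIT, 1978.

\bibitem{Mas81} J. L. Massey, Collision-resolution algorithms and random-access communications, in {\it Multi-User Communication Systems} (G. Longo, ed.), Springer, 1981, 73--137.

\bibitem{MT} M. M\'ezard and C. Toninelli, Group testing with random pools: optimal two-stage algorithms, {\it IEEE Trans. Inform. Theory} {\bf 57} (2011), 1736--1745.

\bibitem{Pip} N. Pippenger, Bounds on the performance of protocols for a multiple-access broadcast channel, {\it IEEE Trans. Inform. Theory} {\bf 27} (1981), 145--151.

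\bibitem{TM} B. S. Tsybakov and V. A. Mikhailov, Free synchronous packet access in a broadcast channel with feedback, {\it Problems Inform. Transmission} {\bf 14} (1978), 259--280.

\end{thebibliography}

\end{document}
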